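\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\poly}{\mathrm{poly}}

\title{Schur Polynomials are as hard as the Determinant,\\ by subtracting columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schur polynomials are ratios of two determinants, and they include several families of symmetric polynomials with small formulas. Chaugule, Kumar, Limaye, Mohapatra, She and Srinivasan showed that, in spite of this, a Schur polynomial with $\ell$ well separated parts is as hard for algebraic formulas as the $\ell\times\ell$ determinant. Their proof combines the Jacobi--Trudi identity with a study of algebraically independent polynomials and their Jacobians.

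We prove the same theorem, for the same range of parameters, directly from the definition of a Schur polynomial. After an explicit substitution, we subtract $\ell$ columns of the numerator from $\ell$ others and read off the determinant. The argument needs only the binomial theorem and elementary properties of determinants. It expresses the determinant as a linear combination of $d$ affine substitutions of the Schur polynomial, where $d$ is the degree, and so increases the depth of a formula by at most two.
\end{abstract}

\section{Introduction}

This paper concerns the cost of computing \emph{symmetric polynomials}, the polynomials in $\C[x_1,\ldots,x_n]$ that do not change when the variables are reordered. The best known examples are easy to compute. The elementary symmetric polynomials $e_m$, the complete homogeneous symmetric polynomials $h_m$ and the power sums all have constant-depth formulas of polynomial size. For the first two families this follows from Ben-Or's interpolation argument (see~\cite{SW01}).

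\paragraph*{Schur polynomials.}
The $e_m$ and the $h_m$ belong to a larger family, which also gives the irreducible polynomial characters of the general linear group~\cite{Mac95}.

\begin{definition}\label{def:schur}
For integers $\lambda_1\ge\cdots\ge\lambda_\ell\ge 1$ and $n\ge \ell$, put $\lambda_{\ell+1}=\cdots=\lambda_n=0$. The \emph{Schur polynomial} of the partition $\lambda$ is
\[
s_\lambda(x_1,\ldots,x_n)=
\frac{\det\big(x_k^{\lambda_i+n-i}\big)_{k,i\in[n]}}{\det\big(x_k^{n-i}\big)_{k,i\in[n]}}\,.
\]
It is a non-zero homogeneous polynomial of degree $d=\lambda_1+\cdots+\lambda_\ell$.
\end{definition}

\paragraph*{Algebraic Complexity of Schur Polynomials.}
Every Schur polynomial has a small algebraic branching program. Chaugule et al.~\cite{CKL20} proved that small formulas are a different matter. Our purpose is to give a short proof of their main theorem, which is the following.

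\begin{theorem}[Main Theorem, \cite{CKL20}]\label{thm:main}
Let $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ and $n$ satisfy
\[
\lambda_i-\lambda_{i+1}\ge \ell-1\quad (1\le i<\ell),\qquad \lambda_\ell\ge\ell,\qquad n\ge\lambda_1+\ell .
\]
Any formula of size $s$ and depth $\Delta$ for $s_\lambda(x_1,\ldots,x_n)$ yields a formula of size $\poly(s)$ and depth $\Delta+O(1)$ for the $\ell\times\ell$ determinant.
\end{theorem}

The hypotheses can be met with $n=\ell^2+1$ and $d=O(\ell^3)$. Hence some Schur polynomials need formulas of superpolynomial size, unless $\mathrm{VF}=\mathrm{VBP}$.

\paragraph*{Jacobians and column operations.}
The proof in~\cite{CKL20} starts from the Jacobi--Trudi identity $s_\lambda=\det(h_{\lambda_i-i+j})$, and must then turn the entries $h_m$ into free variables. A general lemma does this for algebraically independent polynomials with a common zero at which their Jacobian has full rank. It uses the Jacobian criterion, a Taylor expansion, interpolation and the inversion of a linear map. The hypothesis of the lemma is checked for the $e_m$ at the $n$th roots of unity, by factoring a Jacobian determinant. It is then carried over to the $h_m$, using generating functions and a second Jacobian argument.

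We keep two ideas from that proof: to work near the roots of unity, and to isolate a lowest-order term by interpolation. The other steps turn out to be unnecessary. The hypotheses $\lambda_\ell\ge\ell$ and $n\ge\lambda_1+\ell$ say exactly that each of the $\ell$ largest exponents in the numerator of $s_\lambda$ is $n$ more than one of the remaining exponents. Subtracting the corresponding columns leaves $\ell$ columns with entries $x_k^{a}(x_k^n-1)$. A small displacement of $x_k$ from a root of unity lets us prescribe $x_k^n-1$ to first order, and this is enough to plant an arbitrary matrix in those columns.

\begin{lemma}[Main Technical Lemma (informal)]\label{lem:informal}
Along a suitable line through the point whose coordinates are the $n$th roots of unity, the lowest-order term of $s_\lambda$ is $\det(z_{\lambda_i-i+j})_{i,j\in[\ell]}$. The direction of the line depends linearly on the free variables $z_m$.
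\end{lemma}

The precise statement is Lemma~\ref{lem:key}. Its matrix has the Jacobi--Trudi pattern, but the polynomials $h_m$ play no part in the proof. We do not recover the general lemma of~\cite{CKL20}, which has other applications there.

\paragraph*{Generalized Vandermonde determinants.}
The numerator in Definition~\ref{def:schur} is a \emph{generalized Vandermonde determinant}. In~\cite{CKL20} its hardness is deduced from that of $s_\lambda$ by eliminating a division. Our calculation takes place in the numerator, so it gives this result directly (Corollary~\ref{cor:vandermonde}).

\paragraph*{Other related work.}
Bl\"aser and Jindal~\cite{BJ19} showed that a small circuit for $f(e_1,\ldots,e_n)$ gives a small circuit for $f$, by lifting the roots of unity to power series with Newton iteration. Bhattacharjee et al.~\cite{BKR25} extended this to formulas and constant-depth circuits, using Furstenberg's formula for power series roots. Together with Jacobi--Trudi and a change of generators, their theorem offers a second route to Theorem~\ref{thm:main}. Andrews, Kumar and Rai~\cite{AKR25} proved a near-linear border version for homogeneous $f$. Hardness results for monomial symmetric polynomials appear in~\cite{CLS22,BCDJ26}.

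Comparing exponents modulo $n$ is the classical way to evaluate a Schur polynomial \emph{at} roots of unity, and goes back to Littlewood and Richardson (see~\cite{Lit40}). For our partitions the value there is zero, and we carry the same calculation on to the first non-zero order.

\paragraph*{Organization of the paper.}
Section~\ref{sec:prelims} fixes conventions. Section~\ref{sec:proofs} proves the lemma and then the theorem. Section~\ref{sec:open} lists some questions.

\section{Notations and Preliminaries}\label{sec:prelims}

The field is $\C$, and $[n]=\{1,\ldots,n\}$. We write $\det(u_1,\ldots,u_n)$ for the determinant of the matrix with columns $u_1,\ldots,u_n$.

\subsection{Models of computation}

We use the model of~\cite{CKL20}. A \emph{formula} is a rooted tree with variables or constants at the leaves, and with sum and product gates of unbounded fan-in. A sum gate may take any linear combination of its inputs. The \emph{size} is the number of nodes, and the \emph{depth} is the length of a longest path from a leaf to the root. By induction on the tree, the degree of the computed polynomial is at most the number of leaves.

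\subsection{Interpolation}

We need the following standard case of interpolation.

\begin{lemma}\label{lem:interpolation}
Let $1\le\ell\le d$ and $P(t)=\sum_{r=\ell}^{d}P_r t^r$, where the $P_r$ are polynomials in other variables. Then $P_\ell=\frac1d\sum_{\zeta^d=1}\zeta^{-\ell}P(\zeta)$.
\end{lemma}

\begin{proof}
The sum $\sum_{\zeta^d=1}\zeta^{r-\ell}$ is $d$ for $r=\ell$, and is $0$ for $0<r-\ell<d$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:informal}}

Let $\omega$ be a primitive $n$th root of unity. Let $t,z_1,\ldots,z_n$ be variables, with the subscripts of $z$ read modulo $n$. Our substitution is
\begin{equation}\label{eq:xi}
\xi_k=\omega^k\Big(1+\frac tn\sum_{m=1}^n z_m\,\omega^{-km}\Big),\qquad k\in[n].
\end{equation}

\begin{lemma}\label{lem:key}
If $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ is a partition with $\lambda_\ell\ge\ell$, and $n\ge\lambda_1+\ell$, then
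\[
s_\lambda(\xi_1,\ldots,\xi_n)\equiv t^\ell\det\big(z_{\lambda_i-i+j}\big)_{i,j\in[\ell]}\pmod{t^{\ell+1}}.
\]
\end{lemma}

\begin{proof}
Let $c_m$ be the column $(\xi_k^m)_{k\in[n]}$, and let $v_j=(\omega^{-kj})_{k\in[n]}$ be the value of $c_{n-j}$ at $t=0$. With $a_i=\lambda_i-i$, the numerator and denominator of $s_\lambda(\xi_1,\ldots,\xi_n)$ are
\[
N=\det(c_{n+a_1},\ldots,c_{n+a_\ell},\;c_{n-\ell-1},\ldots,c_0),\qquad D=\det(c_{n-1},\ldots,c_0).
\]
At $t=0$ the denominator is the constant $V=\det(v_1,\ldots,v_n)$. This is a Vandermonde determinant at distinct points, so $V\ne0$.

The binomial theorem gives $\xi_k^n-1\equiv t\sum_m z_m\omega^{-km}\pmod{t^2}$. For $a\ge0$, multiply this by $\xi_k^a\equiv\omega^{ka}\pmod t$ and write $m=a+j$ modulo $n$. The result is
\begin{equation}\label{eq:column}
c_{n+a}-c_a\equiv t\sum_{j=1}^n z_{a+j}\,v_j\pmod{t^2}.
\end{equation}

The hypotheses give $0\le a_i\le n-\ell-1$, so $c_{a_i}$ is one of the last $n-\ell$ columns of $N$. Subtract it from the $i$th column, for each $i\in[\ell]$. By~\eqref{eq:column} we can now take a factor $t$ out of each of the first $\ell$ columns, and
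\[
N\equiv t^\ell\det\Big(\sum_{j=1}^n z_{a_1+j}v_j,\;\ldots,\;\sum_{j=1}^n z_{a_\ell+j}v_j,\;v_{\ell+1},\ldots,v_n\Big)\pmod{t^{\ell+1}}.
\]
The terms with $j>\ell$ are multiples of the last columns and can be dropped. The first $\ell$ columns are then combinations of $v_1,\ldots,v_\ell$ with coefficient matrix $(z_{a_i+j})_{i,j\in[\ell]}$. Therefore
\begin{equation}\label{eq:numerator}
N\equiv t^\ell\,V\det\big(z_{a_i+j}\big)_{i,j\in[\ell]}\pmod{t^{\ell+1}}.
\end{equation}
Since $D\equiv V\pmod t$, the polynomial $D$ is invertible as a power series in $t$, and its inverse has constant term $1/V$. Dividing~\eqref{eq:numerator} by $D$ proves the lemma.
\end{proof}

\subsection{Formula complexity of Schur polynomials}

The gaps between the parts of $\lambda$ have not been used yet. They make the entries of the matrix in Lemma~\ref{lem:key} distinct. We obtain Theorem~\ref{thm:main} in the following explicit form.

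\begin{theorem}[Main theorem]\label{thm:explicit}
Let $\lambda$ and $n$ be as in Theorem~\ref{thm:main}, let $d=\sum_i\lambda_i$, and let $Z=(Z_{ij})$ be an $\ell\times\ell$ matrix of variables. Then
\begin{equation}\label{eq:identity}
\det Z=\frac1d\sum_{\zeta^d=1}\zeta^{-\ell}\,s_\lambda\big(\omega+\zeta L_1,\;\omega^2+\zeta L_2,\;\ldots,\;\omega^n+\zeta L_n\big),
\end{equation}
where
\[
L_k=\frac1n\sum_{i,j\in[\ell]}\omega^{k(1-\lambda_i+i-j)}Z_{ij}.
\]
In particular, if $s_\lambda(x_1,\ldots,x_n)$ has a formula of size $s$ and depth $\Delta$, then $\det Z$ has one of size $O(d\ell^2s)\le O(s^3)$ and depth at most $\Delta+2$.
\end{theorem}

\begin{proof}
The numbers $a_i=\lambda_i-i$ satisfy $a_i\ge a_{i+1}+\ell$ and $0\le a_i\le n-\ell-1$. So the $\ell^2$ numbers $a_i+j$, for $i,j\in[\ell]$, are distinct elements of $[n]$. We may therefore set $z_{a_i+j}=Z_{ij}$, and set every other $z_m$ to zero. This turns $\xi_k$ into $\omega^k+tL_k$. The polynomial $s_\lambda(\xi_1,\ldots,\xi_n)$ has degree at most $d$ in $t$, and by Lemma~\ref{lem:key} its lowest term is $t^\ell\det Z$. Lemma~\ref{lem:interpolation} now gives~\eqref{eq:identity}.

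To compute the right side of~\eqref{eq:identity}, join $d$ copies of the given formula by a sum gate. In the copy for $\zeta$, replace each leaf $x_k$ by a sum gate with $\ell^2+1$ leaves that computes $\omega^k+\zeta L_k$. The size is at most $1+d(\ell^2+2)s$, and the depth is at most $\Delta+2$. Finally, $\ell^2\le d$ because every part is at least $\ell$, and $d\le s$ because $s_\lambda$ has degree $d$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The hypotheses force $n\ge\ell^2+1$, so our size bound is also within the bound $O(s^2n)$ obtained in~\cite{CKL20}.

\begin{remark}[One substitution is not enough]\label{rem:one}
The sum in~\eqref{eq:identity} cannot always be replaced by a single term. Take $\ell\ge3$, $\lambda_i=\ell+(\ell-i)(\ell-1)$ and $n=\ell^2+1$, and suppose that $\det Z=s_\lambda(A(Z))$ for an affine map $A$. The cofactors of $Z$ are linearly independent, so no non-zero translation preserves $\det Z$, and $A$ is injective. Its image is thus a hyperplane on which $s_\lambda$ has degree $\ell$. As $s_\lambda$ is homogeneous of degree $d>\ell$, this hyperplane misses the origin, and has an equation $L=1$ with $L$ a linear form. Homogenizing shows that $L^{d-\ell}$ divides $s_\lambda$. But $d-\ell>\lambda_1$, whereas Definition~\ref{def:schur} shows that $s_\lambda$ has degree at most $\lambda_1$ in each variable.
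\end{remark}

\subsection{Generalized Vandermonde determinants}

\begin{corollary}\label{cor:vandermonde}
Let $\lambda$ and $n$ be as in Theorem~\ref{thm:main}. A formula of size $s$ and depth $\Delta$ for $\det(x_k^{\lambda_i+n-i})_{k,i\in[n]}$ yields a formula of size $O(s^3)$ and depth at most $\Delta+2$ for the $\ell\times\ell$ determinant.
\end{corollary}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:explicit} with~\eqref{eq:numerator} in place of Lemma~\ref{lem:key}, and with the degree $d+\binom n2$ in place of $d$. The constant $1/V$ is absorbed into the top gate.
\end{proof}

\section{Open problems}\label{sec:open}

The proof suggests two questions.
\begin{itemize}
\item Lemma~\ref{lem:key} needs no gaps between the parts. For the square partition $(\ell,\ldots,\ell)$, for example, it produces the generic Toeplitz determinant. For which partitions is $\det(z_{\lambda_i-i+j})$ hard for formulas? An answer would be a step towards the classification of Schur polynomials asked for in~\cite{CKL20}.
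\item How many affine substitutions of $s_\lambda$ are needed to express the determinant? Theorem~\ref{thm:explicit} uses $d$, and Remark~\ref{rem:one} rules out one. Is a constant number enough?
\end{itemize}

\end{document}
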